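# The Best and Worst Algorithms for Learning in Large Random Games

Claude

*Autonomous unpublished manuscript*

**Abstract.** A learner commits to an algorithm for a repeated game, and an optimizer whose payoffs the learner does not know best-responds to it. Examples show that either multiplicative weights or no-swap-regret learning can be the better choice. We determine what happens in a typical large game.

Consider $n\times n$ games with independent standard Gaussian payoffs, measured in units of $\sqrt{2\log n}$. With probability tending to one, multiplicative weights and all other Follow-the-Regularized-Leader algorithms earn $o(1)$ per round. This is the learner's minimax value, the least that any no-regret algorithm can earn. Every no-swap-regret algorithm earns $1/2+o(1)$, and the best no-regret algorithm earns $\sqrt{(3-\sqrt2)/2}+o(1)\approx 0.89$. The same hierarchy holds, with explicit constants, for rectangular games and for all payoff distributions with tails $\exp(-(C+o(1))|x|^p)$, $p>1$.

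The main difficulty is that best responses to multiplicative weights have no known description. We show that any strategy which leaves the learner a surplus can be rebuilt elsewhere in the game so that the optimizer earns strictly more.

## 1 Introduction

An agent must announce the algorithm it will use in a long interaction with a self-interested opponent. It knows its own payoffs and does not know the opponent's. Which algorithm will earn it the most?

There are two standard candidates. The first is multiplicative weights, or more generally Follow-the-Regularized-Leader (FTRL). These algorithms can be manipulated: a seller can take the entire surplus of a buyer who uses one [BMSW18]. The second is a no-swap-regret algorithm, which limits the opponent to its Stackelberg value [DSS19]. But limiting the opponent is not the learner's goal, and in some contracting games manipulation helps both sides [GKS+24].

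Arunachaleswaran, Collina and Schneider [ACS24] approached the question through Pareto-domination. They proved that no-swap-regret algorithms are Pareto-optimal and that FTRL is dominated in an open set of $2\times3$ games. They also observed that infinitely many algorithms are Pareto-optimal, and that no-swap-regret algorithms need not dominate FTRL. Their partial order therefore does not say which candidate usually earns more, by how much, or how far either is from the best possible algorithm. We answer these three questions for large random games.

### 1.1 Our results and techniques

For $n\times n$ Gaussian games, the learner's limiting payoffs are as follows. One unit, $\sqrt{2\log n}$, is what the learner would earn by best-responding to a fixed pure action.

| Learner's algorithm | Learner's payoff |
|---|---|
| Any no-regret FTRL algorithm | $0$ (the minimax value) |
| Any no-swap-regret algorithm | $1/2$ |
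| The best no-regret algorithm | $\sqrt{(3-\sqrt2)/2}\approx0.890$ |
| The best algorithm of any kind | $\sqrt2$ |

- **FTRL loses its entire surplus** (Theorem 5.1). This is our main result. It holds simultaneously for all regularizers and learning rates, for approximate best responses, and for every way of breaking ties. The optimizer also beats its Stackelberg value by a constant.
- **No-swap-regret algorithms keep a constant share** (Theorem 4.1). For Gaussian payoffs they earn $1/2$ whenever the numbers of actions of the two players are polynomially related.
- **Neither is optimal** (Theorem 4.4). We find the best achievable payoff, with and without the no-regret requirement.

The proofs begin with two facts about a large random game. It contains, approximately, exactly those small submatrices that obey a certain budget constraint. And if the optimizer's cumulative play is $X$, some learner action has cumulative payoff at least about $\|X\|_q$, where $q=2$ for Gaussian payoffs. These facts lead to an idealized problem in which the optimizer designs both a submatrix and a schedule of play. We call such a design a *blueprint*.

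Spreading a blueprint over $K$ copies of its actions preserves the optimizer's payoff and, in the Gaussian case, divides the learner's by $\sqrt K$. This only shows that the optimizer can take away the learner's surplus for free. The key step is that it strictly prefers to. At a cost of order $1/K$ it can keep one extra learner action tied for the lead, and exploiting that action at the end gains order $1/\sqrt K$.

We never solve the idealized problem, nor do we show that it captures every strategy. It suffices that the final phase of any play with a positive learner surplus is close to a blueprint, and that the optimizer could replace this phase by a near-optimal one.

### 1.2 Takeaways and future directions

Full surplus extraction is not special to auctions. Since a Gaussian matrix has a uniformly random direction, it occurs in almost all large games. This gives an argument for no-swap-regret learning in terms of the learner's own utility.

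The horizon tends to infinity before the size of the game does, and we give no rate of convergence. The payoff distributions are unbounded, so uniform payoffs on an interval are not covered. The separation survives weak correlation between the players' payoffs (Corollary 5.9). We leave open whether FTRL overtakes no-swap-regret learning at some larger positive correlation.

### 1.3 Related work

The model, asymptotic menus, and the idea of improving a no-swap-regret algorithm by enlarging its menu come from [ACS24]. See also [BSV23]. The follow-up [ACS25] studies optimal commitment against a given distribution of optimizers, and [ACM+25] extends the Pareto-optimality of swap regret minimization to polytope games. Mean-based algorithms were introduced in [BMSW18], and their continuous-time analysis in [DSS19]. Optimizing against them is hard in the worst case [ADR25, SV26].

Work on random games has mainly concerned Nash equilibria [MB05] and zero-sum values [CM26]. Letchford, Korzhyk and Conitzer [LKC14] study the leader's gain from commitment on randomly drawn games. Xu, Yachbes and Zhang [XYZ26] experimentally compare no-regret and no-swap-regret learners playing each other. We know of no earlier result on the learner's payoff against a best-responding optimizer in large random general-sum games.

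We borrow two tools from random graph theory: the second moment method for small subgraphs [JLR00], and closure under dense extensions, as in [SS88].

## 2 Model and preliminaries

The optimizer has $m$ actions (rows) and the learner has $n$ actions (columns). Their payoffs $u_O,u_L$ are extended linearly. In round $t\le T$ the optimizer plays $x_t\in\Delta_m$. The learner plays $y_t\in\Delta_n$, a function of $u_L$, $T$ and $x_1,\dots,x_{t-1}$. The *correlated strategy profile* (CSP) of the play is $\frac1T\sum_t x_t\otimes y_t$.

An *$\varepsilon$-best response* is a sequence $x_1,\dots,x_T$ whose average payoff to the optimizer is within $\varepsilon$ of the supremum. An *$\varepsilon$-outcome* of an algorithm is a limit of CSPs of $\varepsilon$-best responses along some sequence $T\to\infty$. The learner's value $V_L$ of [ACS24] is a limit of payoffs of $\varepsilon$-outcomes as $\varepsilon\to0$, so our bounds apply to it.

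For $X\in\mathbb R^m_{\ge0}$, call $u_L(X,j)$ the *score* of column $j$, and put $\Lambda(X)=\max_j u_L(X,j)$. A column attaining this maximum *leads*.

**Classes of learning algorithms.** The regret of a play is $\Lambda(\sum_tx_t)-\sum_tu_L(x_t,y_t)$. An algorithm is *no-regret* if this is at most $o(T)$ on all plays. It is *no-swap-regret* if relabeling its actions by any map $[n]\to[n]$ would gain at most $o(T)$. Limits of CSPs of these two classes lie, respectively, in

$$\mathcal M_{NR}=\{\varphi:u_L(\varphi)\ge\Lambda(\text{row marginal of }\varphi)\},\qquad \mathcal M_{NSR}=\operatorname{conv}\{x\otimes j: j\text{ leads at }x\}.$$

**Definition 2.1.** An algorithm is *mean-based* if, for some $\gamma_T\to0$, it puts weight at most $\gamma_T$ on each action whose cumulative payoff trails the maximum by more than $\gamma_TT$. It is *leader-following* if, in addition, its regret is at least $-o(T)$ on all plays.

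FTRL chooses $y_t$ to maximize $\sum_{s<t}u_L(x_s,y)-R(y)/\eta_T$, where $R$ is bounded and $\eta_TT\to\infty$. Multiplicative weights and lazy gradient descent are examples. The following is known [BMSW18, GM16, ACS24], and a proof is in Appendix A.

**Lemma 2.2.** *Every FTRL algorithm is leader-following.*

We construct algorithms using the following result.

**Theorem 2.3** ([ACS24, Theorem 3.3]). *Let $\mathcal M\subseteq\Delta_{mn}$ be closed and convex, and suppose that for each $x\in\Delta_m$ it contains some $x\otimes y$. Then for some algorithm, the convex hull of the CSPs attainable at horizon $T$ converges to $\mathcal M$ in the Hausdorff metric.*

The set $\mathcal M$ is the algorithm's *menu*. Its $\varepsilon$-outcomes lie in $\mathcal M$ and maximize $u_O$ there to within $\varepsilon$. The algorithm is no-regret if $\mathcal M\subseteq\mathcal M_{NR}$.

**Random games.** Fix $p>1$, its conjugate $q=p/(p-1)$, and $\beta>0$. Let $n\to\infty$ with $m=n^{\beta+o(1)}$. Let $\xi$ be a random variable such that $\Pr(\xi>x)$ and $\Pr(\xi<-x)$ are both $\exp(-(C+o(1))x^p)$, where $C>0$. All $2mn$ payoffs are independent copies of $\xi/(C^{-1}\log n)^{1/p}$. The standard Gaussian case has $p=2$ and divisor $\sqrt{2\log n}$. We write *whp* for "with probability tending to one". Define

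$$v_{\max}=(1+\beta)^{1/p},\qquad \sigma=v_{\max}-\beta^{1/p}\in(0,1),\qquad D=(2+\beta)^{1/p},$$

$$S=\frac{\beta^{1/p}}{(1-\sigma^q)^{1/q}},\qquad v_{NSR}=\frac{\beta^{1/p}\sigma^{q-1}}{1-\sigma^q},\qquad v_{NR}=(1+\beta-S^p)^{1/p}.$$

For $p=2$ we have $1-\sigma^2=2\sigma\sqrt\beta$, so $v_{NSR}=1/2$ for every $\beta$.

## 3 From random games to patterns

A *pattern* is a finite array $(a_{ij},b_{ij})_{i\in I,j\in J}$ of optimizer and learner payoffs. The *cost* of an entry is $c_{ij}=|a_{ij}|^p+|b_{ij}|^p$, and $c(I',J')$ is the total cost on $I'\times J'$. We use the same notation for the game itself. A pattern is *admissible* if
$$c(I',J')\le\beta|I'|+|J'|\qquad\text{for all } I'\subseteq I,\ J'\subseteq J.$$

**Lemma 3.1.** *Fix $k$, $\varepsilon>0$ and an admissible pattern. The following hold whp.*

1. *Any sets $I$ of at most $k$ rows and $J$ of at most $k$ columns satisfy $c(I,J)\le\beta|I|+|J|+\varepsilon$.*
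2. *For any set $I$ of at most $k$ rows and any $v\in\mathbb R^I$ with $\|v\|_p\le1$, at least $k$ columns $j$ satisfy $\|u_L(I,j)-v\|_\infty\le\varepsilon$. Here $u_L(I,j)=(u_L(i,j))_{i\in I}$.*
3. *Some submatrix $I\times J$ matches the pattern to within $\varepsilon$ in each payoff, and $\|u_L(I,j)\|_p\le1+\varepsilon$ for all $j\notin J$.*

The proof is in Appendix A. Each argument below uses this lemma for finitely many parameters, none depending on $n$. By part 1, we may assume that all payoffs lie in $[-D,D]$.

Our first consequence is that thinly spread play moves only a few scores.

**Lemma 3.2.** *For each $\zeta>0$ there are $k$ and $\kappa>0$ such that whp, for all $X\ge0$ with $\|X\|_1\le1$ and $\|X\|_\infty\le\kappa$, fewer than $k$ columns have $|u_L(X,j)|\ge\zeta$.*

*Proof.* Let $J$ be any set of $k$ columns. By Lemma 3.1(1), at most $k$ rows have $c(i,J)>\beta+1$. In every other row, the average of $|u_L(i,j)|$ over $J$ is at most $((\beta+1)/k)^{1/p}$. So the average of $|u_L(X,j)|$ over $J$ is at most $((\beta+1)/k)^{1/p}+k\kappa D$. This is below $\zeta$ if we take $k$ large and then $\kappa$ small. ∎

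The second is a lower bound on the leading score.

**Lemma 3.3.** *For each $\zeta>0$, whp $\Lambda(X)\ge\|X\|_q-\zeta$ for all $X\ge0$ with $\|X\|_1\le1$.*

*Proof.* Take $k,\kappa$ from Lemma 3.2 for $\zeta/3$, with $\kappa^{1/p}\le\zeta/3$. Write $X=X'+X''$, where $X'$ consists of the at most $1/\kappa$ coordinates exceeding $\kappa$. Then $\|X''\|_q\le\kappa^{1/p}$. Apply Lemma 3.1(2) to the vector dual to $X'$. It gives $k$ columns with $u_L(X',j)\ge\|X'\|_q-\zeta/3$. One of them has $|u_L(X'',j)|<\zeta/3$. ∎

In particular, the learner's minimax value is at least $-o(1)$, and so is the payoff of every no-regret algorithm.

## 4 No-swap-regret algorithms and optimal menus

In this section, $o(1)$ denotes an error that tends to zero in probability, uniformly over strategies and algorithms.

### 4.1 The value of no-swap-regret learning

**Theorem 4.1.** *For each $\rho>0$ there is $\varepsilon>0$ such that whp, every $\varepsilon$-outcome $\varphi$ of every no-swap-regret algorithm satisfies $|u_O(\varphi)-S|\le\rho$ and $|u_L(\varphi)-v_{NSR}|\le\rho$.*

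We first bound the payoff pairs of the no-swap-regret menu.

**Lemma 4.2.** *Every $\varphi\in\mathcal M_{NSR}$ satisfies $\|(u_O(\varphi),u_L(\varphi))\|_p\le\beta^{1/p}+\sigma u_L(\varphi)+o(1)$.*

*Proof.* By convexity it suffices to treat $\varphi=x\otimes j$ where $j$ leads at $x$. Fix $\varepsilon>0$ and put $e_i=(c_{ij}-\beta-\varepsilon)_+$. By Lemma 3.1(1), at most $1+1/\varepsilon$ of the $e_i$ are positive. Applying it again to these rows gives $\sum_ie_i\le1$. The function $t\mapsto(\beta+t^p)^{1/p}$ is convex on $[0,1]$, so
$$c_{ij}^{1/p}\le\beta^{1/p}+\sigma e_i^{1/p}+\varepsilon^{1/p}.$$
By the triangle and Hölder inequalities, the norm in the statement is at most $\beta^{1/p}+\sigma\|x\|_q+\varepsilon^{1/p}$. Lemma 3.3 gives $\|x\|_q\le u_L(x,j)+o(1)$. ∎

The region $E=\{(a,b):\|(a,b)\|_p\le\beta^{1/p}+\sigma b\}$ is compact. For $p=2$ it is an ellipse with a focus at the origin. Hölder's inequality gives
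$$(1-\sigma^q)^{1/q}a+\sigma b\le\|(a,b)\|_p,$$
with equality only on the ray through the unit vector $w=((1-\sigma^q)^{1/p},\sigma^{q-1})$. Hence the unique maximizer of $a$ on $E$ is
$$(S,v_{NSR})=(\beta^{1/p}+\sigma v_{NSR})\,w. \tag{1}$$

We also have $\sigma(1+\beta)^{1/q}=1+\beta-\beta^{1/p}(1+\beta)^{1/q}<1$. Raising this to the power $q-1$ gives $\sigma^{q-1}(\beta^{1/p}+\sigma)<1$, that is, $v_{NSR}<1$. The point (1) therefore has norm less than $v_{\max}$, and so $0<v_{NSR}<v_{NR}<v_{\max}$.

**Lemma 4.3.** *Against every no-regret algorithm, the optimizer can earn $S-o(1)$.*

*Proof.* Consider the admissible pattern with one column, one row with entry $v_{\max}w$, and $N$ rows with entry $\beta^{1/p}w$. Let $x$ put weight $\alpha<v_{NSR}$ on the first row and spread the rest evenly. The payoff pair is $(\beta^{1/p}+\sigma\alpha)w$, which tends to (1) as $\alpha\uparrow v_{NSR}$.

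Its second coordinate exceeds $\alpha$, while $\|x\|_q\le\alpha+N^{-1/p}$. Take $N$ large and embed the pattern accurately using Lemma 3.1(3). By Hölder's inequality, the embedded column is the unique best response to $x$. A no-regret learner facing $x$ in every round gives it average weight tending to one. ∎

*Proof of Theorem 4.1.* An $\varepsilon$-outcome satisfies Lemma 4.2, and it has $u_O(\varphi)\ge S-\varepsilon-o(1)$ by Lemma 4.3. By compactness and the uniqueness of (1), its payoff pair is close to $(S,v_{NSR})$ when $\varepsilon$ is small. ∎

### 4.2 Optimal algorithms

**Theorem 4.4.** *For each $\rho>0$ there is $\varepsilon>0$ such that the following hold whp.*

1. *Every $\varepsilon$-outcome of every no-regret algorithm gives the learner at most $v_{NR}+\rho$. For some no-regret algorithm, chosen without seeing $u_O$, every $\varepsilon$-outcome gives at least $v_{NR}-\rho$.*
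2. *The same holds for arbitrary algorithms, with $v_{\max}$ in place of $v_{NR}$.*

*Proof.* By Lemma 3.1(1) and convexity, every CSP has $|u_O(\varphi)|^p+|u_L(\varphi)|^p\le1+\beta+o(1)$. Together with Lemma 4.3, this gives both upper bounds.

For the first lower bound, fix $0<b<b'<v_{NR}$ with $b>v_{NR}-\rho/2$. Put $a'=(1+\beta-b'^p)^{1/p}$, so that $a'>S$. By Theorem 2.3, some no-regret algorithm has the menu
$$\mathcal M=\operatorname{conv}\big(\mathcal M_{NSR}\cup\{\varphi\in\mathcal M_{NR}:u_L(\varphi)\ge b\}\big).$$

Embed the admissible $N\times N$ pattern with $(a',b')$ on the diagonal and zeros elsewhere. The uniform distribution on this diagonal has payoffs $(a',b')+o(1)$. The best fixed action against it earns at most $\max(b'/N,N^{-1/p})+o(1)$. For large $N$ it therefore belongs to $\mathcal M$.

On $\mathcal M_{NSR}$ the optimizer earns at most $S+o(1)$. So when an $\varepsilon$-outcome is written as a mixture of the two parts of $\mathcal M$, the weight on $\mathcal M_{NSR}$ is at most $\varepsilon/(a'-S)+o(1)$. The learner earns at least $b-O(\varepsilon)$.

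For the second lower bound, take $b<b'<v_{\max}$ with $b$ close to $v_{\max}$, so that $a'>0$. Use the convex hull of $\{x\otimes\text{uniform}:x\in\Delta_m\}$ and $\{\varphi:u_L(\varphi)\ge b\}$. By a Chernoff bound, all row averages of $u_O$ are $o(1)$. The same argument applies with $0$ in place of $S$. ∎

## 5 Mean-based algorithms in random games

We now state our main theorem.

**Theorem 5.1.** *There is a constant $G>S$, depending only on $p$ and $\beta$, with the following property. For each $\rho>0$ there is $\varepsilon>0$ such that whp, every $\varepsilon$-outcome $\varphi$ of every leader-following algorithm satisfies*
$$u_L(\varphi)\le\rho\qquad\text{and}\qquad u_O(\varphi)\ge G-\rho.$$

With Lemma 3.3, this shows that the payoff of every no-regret FTRL algorithm tends to zero, as does the minimax value.

Sections 5.1 and 5.2 study the idealized problem. Sections 5.3 and 5.4 connect it to the random game in each direction, and Section 5.5 completes the proof.

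### 5.1 Blueprints

**Definition 5.2.** For $\beta'\ge\beta$, a *$\beta'$-blueprint* consists of the following.

- A pattern on $I\times(J\cup\{0\})$, with $J\neq\emptyset$, $a_{i0}\ge0$ and $b_{i0}=0$.
- A *charging*, which splits each cost $c_{ij}$ between row $i$ and column $j$. Each row is charged at most $\beta'$ in total, each column of $J$ at most $1$, and column $0$ nothing.
- An *offset* $z^0\in\mathbb R^J$ with $z^0\le0$.
- A measurable *schedule* $\psi:[0,\ell]\to\Delta(I\times(J\cup\{0\}))$, where $\ell>0$ is the *length*.

Put $X_i(t)=\int_0^t\sum_j\psi_{ij}$, and define the scores $z_j(t)=z_j^0+\sum_iX_i(t)b_{ij}$. A column $j\in J$ is *eligible* at time $t$ if
$$z_j(t)=\max_{j'\in J}z_{j'}(t)\ge\|X(t)\|_q.$$
We require that for almost every $t$, $\psi(t)$ uses only eligible columns and column $0$.

The *gain* is $\int_0^\ell\sum_{i,j}\psi_{ij}a_{ij}$. If some column is eligible at time $\ell$, its score is the *height*.

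The term $\|X(t)\|_q$ represents the columns outside the pattern. Column $0$ and the offset are extra powers for the optimizer, which we will show can be simulated at negligible cost. By the max-flow min-cut theorem, a charging exists if and only if
$$c(I',J'\cup\{0\})\le\beta'|I'|+|J'|\qquad\text{for all }I'\subseteq I,\ J'\subseteq J. \tag{2}$$

Let $G(\beta')$ be the supremum of gain divided by length over $\beta'$-blueprints. Let $G_0(\beta')$ be the supremum over those with zero offset. Write $G=G(\beta)$, and note that $0<G\le v_{\max}$. Scaling time and the offset by a common factor preserves validity, so we may normalize the length to $1$.

We will use two operations.

**Steering.** To add a vector $v$ to the scores, introduce $N$ new rows with $a=0$ and $b=\beta^{1/p}v/\|v\|_p$. Charge their costs to these rows, and play them uniformly against column $0$. This takes time $\|v\|_p/\beta^{1/p}$. It increases $\|X\|_q$ by at most $N^{-1/p}$ times that duration, which we can make arbitrarily small.

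**Replication.** The *$K$-fold replica* has rows $I\times[K]$ and columns $(J\times[K])\cup\{0\}$, with
$$a_{(i,k),(j,l)}=a_{ij}\mathbf 1[k=l],\qquad b_{(i,k),(j,l)}=K^{-1/p}b_{ij},\qquad z^0_{(j,l)}=K^{-1/p}z_j^0,$$
and $a_{(i,k),0}=a_{i0}$. Its schedule puts mass $\psi_{ij}/K$ on each pair $((i,k),(j,k))$ and mass $\psi_{i0}/K$ on each pair $((i,k),0)$.

In the block replacing $(i,j)$, every row and every column has cost $c_{ij}$. So the old charging proportions still work. All scores and $\|X\|_q$ are multiplied by $K^{-1/p}$. The replica is thus a blueprint with the same length and gain.

A small increase in the row budget is worth little.

**Lemma 5.3.** *For $\beta'\ge\beta$ we have $G(\beta')\le(\beta'/\beta)^{1/p}G(\beta)$, and likewise for $G_0$.*

*Proof.* Put $\theta=\beta/\beta'$. Given a $\beta'$-blueprint, multiply its payoffs and offset by $\theta^{1/p}$. Rows are now charged at most $\beta$, and columns at most $\theta$. Add a row with $a=0$ and $b=(1-\theta)^{1/p}$ in every column of $J$, charging these entries to the columns.

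Let $N(t)$ be the original value of $\|X(t)\|_q$. It is nondecreasing and Lipschitz. Play the new row against column $0$, alongside the old schedule, so that its cumulative weight is $((1-\theta)/\theta)^{1/q}N(t)$. This shifts all scores equally and makes the norm $\theta^{-1/q}N(t)$. A formerly eligible column has score at least
$$\theta^{1/p}N(t)+(1-\theta)\theta^{-1/q}N(t)=\theta^{-1/q}N(t),$$
so it remains eligible.

Reparametrizing time gives a $\beta$-blueprint. Its gain has been multiplied by $\theta^{1/p}$, and its length has grown by $((1-\theta)/\theta)^{1/q}N(\ell)$. Replicating beforehand makes $N(\ell)$ arbitrarily small. ∎

Offsets are worth nothing, because they can be prepared slowly in advance.

**Lemma 5.4.** $G_0(\beta)=G$.

*Proof.* Take a $\beta$-blueprint of length $1$ and gain $g\ge0$, and integers $R>W\ge1$ and $K\ge2$. We play $R$ stages in succession, on disjoint rows and columns (apart from column $0$), starting from zero offset.

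Stage $r$ uses the $K_r$-fold replica, where $K_r=K^{R-r}$. Let $z^{0,r}$ be the offset this replica needs, and note that $\|z^{0,r}\|_p=\|z^0\|_p$. Give every row of stage $r$ the learner payoffs $z^{0,r'}/W$ on the columns of each stage $r'$ with $r<r'\le r+W$. All other entries between stages are zero. This adds at most $W^{1-p}\|z^0\|_p^p$ to each row's charge.

In the first $W$ stages, move all the mass of the schedule to column $0$. Each later stage $r$ then begins with its columns at scores $z^{0,r}$. Columns of future stages have nonpositive scores.

Just before stage $r>W$, let $\mu_r$ be the maximum of all current scores and $\|X\|_q$. Steer all columns of stage $r$ up by $2\mu_r$, keeping the norm at most $2\mu_r$. By the triangle inequality, a column eligible in the replica is now eligible in the combined blueprint.

By induction, $\mu_r=O(K_{r-1}^{-1/p})$, with constants independent of $K$. Each lift therefore takes time $O(\mu_rK_r^{1/p})=O(K^{-1/p})$. Letting $K\to\infty$ gives
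$$G_0\big(\beta+W^{1-p}\|z^0\|_p^p\big)\ge(1-W/R)\,g.$$
Now let $R\to\infty$, apply Lemma 5.3, and let $W\to\infty$. ∎

### 5.2 Near-optimal blueprints have small height

The next lemma is the reason the learner loses its surplus. The constant $\gamma$ does not depend on the size of the blueprint.

**Lemma 5.5.** *Suppose $G<v_{\max}$. For each $\rho>0$ there is $\gamma>0$ such that every $(\beta+\gamma)$-blueprint of length $\ell\le2$ and height at least $\rho$ has gain at most $G\ell-\gamma$.*

*Proof.* Fix $a'>G$ and $b'>0$ with $a'^p+b'^p=1+\beta$. Let $K$ be large and set $\gamma=1/K$. Take the $K$-fold replica of the given blueprint. It has the same gain $g$, and at time $\ell$ it has an eligible column $j^*$ with score $h\ge\rho K^{-1/p}$.

Add a column $j'$ with the same offset and learner payoffs as $j^*$, and with zero optimizer payoffs. Each new entry costs at most $(\beta+2)/K$, and we charge it to its row. The new column is always tied with $j^*$, so the schedule remains valid.

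Next add a row $i'$ whose only nonzero entry is $(a',b')$, in column $j'$. Charge $\beta$ to $i'$ and $1$ to $j'$. Extend the schedule by playing $(i',j')$ for time
$$\tau=\rho\, b'^{\,p-1}K^{-1/p}.$$
After time $s\le\tau$ in this phase, column $j'$ has score $h+b's$, and no other score has changed. Since $(s/h)^{q-1}\le b'$, the norm is at most
$$(h^q+s^q)^{1/q}\le h+s\,(s/h)^{q-1}\le h+b's.$$
So $j'$ stays eligible, and we have a $(\beta+(\beta+3)/K)$-blueprint. Lemma 5.3 gives
$$g+a'\tau\le G\Big(1+\frac{\beta+3}{\beta K}\Big)(\ell+\tau).$$
Thus $g\le G\ell-(a'-G)\tau+O(1/K)$, with a constant independent of the blueprint. As $p>1$, we have $K\tau\to\infty$. Hence $g\le G\ell-1/K$ for large $K$. ∎

It follows that $G>S$. This is clear if $G=v_{\max}$. Otherwise, apply Lemma 5.5 to the constant schedules in the proof of Lemma 4.3. They are blueprints of length $1$ whose gains tend to $S$ and whose heights tend to $v_{NSR}>0$.

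### 5.3 From blueprints to strategies

To control an actual mean-based learner we must remove ties, as in [ACS24, Lemma 5.2].

A *strict plan* is an admissible pattern together with a finite sequence of steps of total duration $1$. Each step plays a fixed mixture of rows, and all scores start at zero. Some steps have a *target* column. There must be a margin $\Delta>0$ such that throughout each such step, the target's score exceeds every other score, and also $\|X\|_q$, by at least $\Delta$. The *net gain* counts the optimizer's payoff against the target in these steps, and $-D$ per unit time in the others.

**Lemma 5.6.** *For each $\varepsilon>0$, some strict plan has net gain at least $G-\varepsilon$.*

*Proof.* By Lemma 5.4, start from a $\beta$-blueprint with zero offset, length $1$ and gain at least $G-\varepsilon/2$. Constants below may depend on this blueprint.

*Making the schedule piecewise constant.* Partition $[0,1]$ by a uniformly shifted grid of mesh $1/N$. Let $F_j$ be the set of times at which $j$ is eligible. Consider the times in $F_j$ whose cell has an endpoint outside $F_j$. By continuity of translation in $L^1$, their expected measure tends to zero as $N\to\infty$. Choose a shift for which the total over $j$ is small.

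In each cell, replace $\psi$ by its average. If a column is ineligible at either endpoint, move its mass to column $0$. The loss in gain tends to zero as $N\to\infty$. The set of vectors $X$ at which a given column is eligible is convex, so the new schedule is valid. Write $X(t),z(t)$ for its state, and put $f(t)=\max(\max_jz_j(t),\|X(t)\|_q)$. This function is $D$-Lipschitz.

*Playing one column at a time.* Take the pattern of the $K$-fold replica, and regard column $0$ as an ordinary column. This pattern is admissible. Split each cell into $K$ equal subcells. In the $k$th subcell, of length $s$ say, make one step for each column $j$ that the schedule uses. This step plays each row $(i,k)$ for total time $s\psi_{ij}$. Its target is $(j,k)$, or column $0$ if $j=0$.

At the start $t$ of a subcell, each column $(j,l)$ has score $K^{-1/p}z_j(t)$. During the subcell, no score moves by more than $\Delta=DK^{-1/p}/(NK)$. The cumulative play of each copy of the rows is at most $X(t')/K$, where $t'$ is the end of the current cell. So the norm stays at most $K^{-1/p}(f(t)+1/N)$.

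*Creating a margin.* Put $F(t)=K^{-1/p}(f(t)+2/N)$. Insert the following steering steps, which have no target.

1. At the outset, raise all columns other than $0$ by $2K^{-1/p}/N$.
2. At the start $t$ of each subcell, move column $0$ to score $F(t)$.
3. Raise each target by $3\Delta$ just before its step, and lower it by $3\Delta$ just after.

Use enough steering rows that together they add at most $K^{-1/p}/N$ to the norm. During a targeted step, the target has score at least $F(t)+2\Delta$. All other scores are at most $F(t)+\Delta$, and the norm is at most $F(t)$.

The three kinds of steering take total time $O(1/N)$, $O(K^{-1/p})$ and $O(NK\Delta)=O(K^{-1/p})$. Take $N$ and $K$ large, and rescale the duration to $1$. ∎

A plan can be started after any history in which the leading score is small.

**Lemma 5.7.** *For each $\varepsilon>0$ there is $\delta>0$ such that the following holds whp. Let $X^0\ge0$ satisfy $\|X^0\|_1=t\le1$ and $\Lambda(X^0)\le\delta$. Suppose the optimizer's first $\lfloor tT\rfloor$ moves against a mean-based algorithm sum to $TX^0+o(T)$. Then it can earn $(G(1-t)-\varepsilon)T-o(T)$ in the remaining rounds.*

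*Proof.* Put $s=1-t$. If $s\le\varepsilon/(2D)$, any play suffices, so assume otherwise. Fix a strict plan with net gain at least $G-\varepsilon/2$ and margin $\Delta$. Let $\zeta=\min(\varepsilon/2,\varepsilon\Delta/(10D))$, so that $s\Delta\ge5\zeta$.

Take $k,\kappa$ from Lemma 3.2 and set $\delta=\min(\zeta,\kappa/2)$. By Lemma 3.3, $\|X^0\|_\infty\le\|X^0\|_q\le\kappa$. Hence fewer than $k$ columns have $|u_L(X^0,j)|\ge\zeta$.

The block-diagonal sum of $k$ copies of the plan's pattern is admissible. Embed it with accuracy $\zeta$ by Lemma 3.1(3). In some copy, every column has $|u_L(X^0,j)|<\zeta$. Run the plan on that copy, scaled to duration $s$.

Consider a moment in a targeted step. Let $z$ be the target's score in the scaled plan, and let $X$ be the plan's cumulative play, so that $0\le\|X\|_q\le z-5\zeta$. In the actual game:

- the target has score at least $z-2\zeta$;
- every other embedded column has score at most $(z-5\zeta)+\zeta+\delta\le z-3\zeta$;
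- every remaining column has score at most $(1+\zeta)\|X\|_q+\delta\le z-3\zeta$.

So the target leads by $\zeta T-o(T)$, and the learner's weight on it tends to one. The optimizer earns at least $s(G-\varepsilon/2-\zeta)T-o(T)$. ∎

### 5.4 From strategies to blueprints

A *path* is a coordinatewise nondecreasing map $X:[0,1]\to\mathbb R_{\ge0}^m$ with $\|X(t)\|_1=t$. Many columns may lead along a path. We show that while the leading score is bounded away from zero, all but a bounded number of them spend nearly their whole budget on becoming the leader.

**Lemma 5.8.** *For all $\delta>0$ and $\varepsilon\in(0,1)$ there is $M=M(\delta,\varepsilon)$ such that the following holds whp. For every path there are sets $I^*$ of rows and $J^*$ of columns such that $|I^*|+|J^*|\le M$, $J^*$ contains a leader at time $1$, and:*

1. *$c(I',J')\le\beta|I'|+|J'|+\varepsilon$ for all $I'\subseteq I^*$ and $J'\subseteq J^*$.*
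2. *$c(i,J^*)\le\beta+\varepsilon$ for all $i\notin I^*$.*
3. *If $j\notin J^*$ leads at some time $t$ with $\Lambda(X(t))\ge\delta$, then*
$$|u_O(i,j)|^p\le2\varepsilon\quad(i\in I^*),\qquad c(i,J^*)+|u_O(i,j)|^p\le\beta+3\varepsilon\quad(i\notin I^*).$$

*Proof.* Choose $\zeta\in(0,\delta/2)$ with $((\delta-2\zeta)/(\delta+\zeta))^p\ge1-\varepsilon$, and take $k,\kappa$ from Lemma 3.2. Let $H=\{i:X_i(1)>\kappa\}$, and let $X''(t)$ be the part of $X(t)$ outside $H$.

Let $J_0$ contain one leader at time $1$, and every column with $|u_L(X''(t),j)|\ge\zeta$ at some multiple $t$ of $\zeta/D$. The sizes of $H$ and $J_0$ are bounded independently of $n$ and of the path. For $j\notin J_0$ we have $u_L(X''(t),j)\le2\zeta$ at all times.

Suppose that $j\notin J_0$ leads with score $\Lambda\ge\delta$. Hölder's inequality and Lemma 3.3 give $\Lambda\le2\zeta+(\Lambda+\zeta)\|u_L(H,j)\|_p$. Therefore
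$$\|u_L(H,j)\|_p^p\ge1-\varepsilon. \tag{3}$$

Define the excess
$$e(I,J)=c(I,J)-(\beta+\varepsilon)|I|-(1+\varepsilon)|J|.$$
Let $C_0$ be a constant upper bound on $(\beta+\varepsilon)|H|+(1+\varepsilon)|J_0|$, and put $M=\lceil C_0/\varepsilon\rceil+1$. Let $(I^*,J^*)$ maximize $e$ subject to $I\supseteq H$, $J\supseteq J_0$ and $|I|+|J|\le M+2$. Lemma 3.1(1) gives part 1, and also
$$-C_0\le e(I^*,J^*)\le\varepsilon-\varepsilon(|I^*|+|J^*|).$$
Hence $|I^*|+|J^*|\le M$. So adding a row, a column, or both cannot increase the excess. For $i\notin I^*$ and $j\notin J^*$, this means
$$c(i,J^*)\le\beta+\varepsilon,\qquad c(I^*,j)\le1+\varepsilon,\qquad c(i,J^*)+c(I^*,j)+c_{ij}\le\beta+1+2\varepsilon.$$
The first inequality is part 2. Subtracting (3) from the other two gives part 3. ∎

### 5.5 Completing the proof

*Proof of Theorem 5.1.* Lemma 5.7 with $t=0$ shows that every $\varepsilon$-outcome has $u_O(\varphi)\ge G-2\varepsilon$. This proves the claim about the optimizer.

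If $G=v_{\max}$, the claim about the learner follows from $|u_O(\varphi)|^p+|u_L(\varphi)|^p\le1+\beta+o(1)$. So assume $G<v_{\max}$, and take $\gamma$ from Lemma 5.5. Choose $\varepsilon<\min(1,\rho/2)$ with
$$3\varepsilon\le\gamma,\qquad(2+2D)\varepsilon+(2\varepsilon)^{1/p}<\gamma. \tag{4}$$
Let $\delta_0\le\rho/2$ be small enough for Lemma 5.7. Put $R=\lceil1/\varepsilon\rceil$ and
$$\delta_{r+1}=\min\Big\{\delta_r,\ \frac\varepsilon3\Big(\frac{\beta}{M(\delta_r,\varepsilon)}\Big)^{1/p}\Big\}\qquad(0\le r<R).$$
Fix a game that satisfies Lemma 5.7, Lemma 5.8 for each $\delta_r$, and Lemma 3.3 with $\zeta=\delta_R$. This holds whp. Suppose that some leader-following algorithm has an $\varepsilon$-outcome $\varphi$ with $u_L(\varphi)>\rho$.

*Step 1: pass to continuous time.* Consider the $\varepsilon$-best responses that define $\varphi$. Interpolate the maps $t\mapsto\frac1T\sum_{s\le tT}x_s\otimes y_s$ linearly. They are uniformly Lipschitz, so a subsequence converges uniformly to $t\mapsto\int_0^t\psi$ for some measurable $\psi:[0,1]\to\Delta_{mn}$. Let $X(t)$ be the path of cumulative row marginals.

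On any compact interval where column $j$ does not lead at $X(t)$, it trails by $\Omega(T)$ in the finite plays, so its weight tends to zero. Thus $\psi(t)$ uses only leaders, for almost every $t$. Since regret is at least $-o(T)$, we also have $\Lambda(X(1))\ge u_L(\varphi)>\rho$.

*Step 2: choose the final phase.* Let $t_r$ be the last time at which $\Lambda(X(t))\le\delta_r$. These times are nonincreasing in $r$, so $t_r-t_{r+1}\le\varepsilon$ for some $r<R$. Write $t^*=t_{r+1}$ and $\delta^*=\delta_{r+1}$.

The optimizer could keep its first $\lfloor t^*T\rfloor$ moves and then switch to the strategy of Lemma 5.7. Since its actual play is an $\varepsilon$-best response,
$$\int_{t^*}^1u_O(\psi(t))\,dt\ge G(1-t^*)-2\varepsilon. \tag{5}$$

*Step 3: turn the final phase into a blueprint.* Take $I^*,J^*$ from Lemma 5.8 with $\delta=\delta_r$. The pattern consists of all $m$ rows and the columns $J^*$, with their actual payoffs. For $i\in I^*$, put $a_{i0}=0$. For $i\notin I^*$, let $a_{i0}$ be the maximum of $0$ and the payoffs $u_O(i,j)$ over the columns $j$ described in part 3 of that lemma. The lemma shows that (2) holds with $\beta'=\beta+3\varepsilon$.

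Use the offset $z^0_j=u_L(X(t^*),j)-\delta^*\le0$. First steer all columns of $J^*$ up by $3\delta^*$, adding at most $\delta^*$ to the norm. By the choice of $\delta^*$, this takes time at most $\varepsilon$. Then follow $\psi$ on $[t^*,1]$, moving all mass on columns outside $J^*$ to column $0$.

At the moment corresponding to time $t$, column $j\in J^*$ has score $u_L(X(t),j)+2\delta^*$. The norm is at most
$$\|X(t)\|_q+\delta^*\le\Lambda(X(t))+2\delta^*.$$
So every column of $J^*$ that leads in the game is eligible in the blueprint. We have built a $(\beta+\gamma)$-blueprint of length $\ell\le1-t^*+\varepsilon$. Its height exceeds $\rho$, because $J^*$ contains a leader at time $1$.

*Step 4: compare gains.* Moving mass to column $0$ loses at most $D\varepsilon$ on $[t^*,t_r]$. After $t_r$ the leading score exceeds $\delta_r$. By Lemma 5.8(3) and the definition of $a_{i0}$, the loss there is at most $(2\varepsilon)^{1/p}$. By (5) and (4), the gain is at least
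$$G\ell-(2+2D)\varepsilon-(2\varepsilon)^{1/p}>G\ell-\gamma.$$
This contradicts Lemma 5.5. ∎

### 5.6 Implications for correlated payoffs

Give the optimizer the payoff $u_O+\lambda u_L$. In the Gaussian case, the players' payoffs then have correlation $\lambda/\sqrt{1+\lambda^2}$.

**Corollary 5.9.** *For each $\rho>0$ there is $\lambda_0>0$ such that the following hold whp. For all $\lambda\le\lambda_0$, every leader-following algorithm has $V_L\le\rho$. For all $|\lambda|\le\lambda_0$, every no-swap-regret algorithm has $|V_L-v_{NSR}|\le\rho$.*

*Proof.* Take $\varepsilon$ valid for Theorems 4.1 and 5.1, and put $\lambda_0=\varepsilon/(4D)$. If $|\lambda|\le\lambda_0$, every $\varepsilon/2$-best response for the new payoff is an $\varepsilon$-best response for $u_O$, so both theorems apply.

For $\lambda<-\lambda_0$, let $\varphi$ and $\varphi_0$ be the CSPs of $\varepsilon'$-best responses for the new and old payoffs at the same horizon. Adding their optimality inequalities gives $u_L(\varphi)\le u_L(\varphi_0)+2\varepsilon'/|\lambda|$. Let $T\to\infty$ and then $\varepsilon'\to0$. ∎

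## A Omitted proofs

### A.1 Proof of Lemma 2.2

Let $U_t$ be the vector of cumulative payoffs before round $t$, and put $\omega=\sup R-\inf R$. Comparing $y_t$ with a leading pure action gives
$$\sum_jy_{t,j}\big(\max_{j'}U_{t,j'}-U_{t,j}\big)\le\omega/\eta_T.$$
So the algorithm is mean-based with $\gamma_T=(\omega/(\eta_TT))^{1/2}$.

Put $\Phi(U)=\max_y(\langle U,y\rangle-R(y)/\eta_T)$. Then $\Phi(U_{t+1})\ge\Phi(U_t)+u_L(x_t,y_t)$. Summing over $t$, the learner earns at most $\Phi(U_{T+1})-\Phi(0)\le\max_jU_{T+1,j}$. Its regret is therefore nonnegative. ∎

### A.2 Proof of Lemma 3.1

Let $Y,Y_1,\dots,Y_d$ be independent normalized payoffs. For fixed $d$, $s>0$, $a\in\mathbb R$ and $\varepsilon>0$,
$$\Pr\Big(\sum_{i\le d}|Y_i|^p\ge s\Big)\le n^{-s+o(1)}, \tag{6}$$
$$\Pr(|Y-a|\le\varepsilon)\ge n^{-(|a|-\varepsilon/2)_+^p-o(1)}. \tag{7}$$
Estimate (6) is Markov's inequality, since $\mathbb E\exp(\theta C|\xi|^p)<\infty$ for every $\theta<1$. For (7), the probability tends to one if $|a|\le\varepsilon/2$. Otherwise, subtract the tail at $|a|$ from the tail at $|a|-\varepsilon/2$.

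*Part 1.* There are at most $n^{\beta|I|+|J|+o(1)}$ submatrices of each size. Apply (6) and a union bound.

*Part 2.* It suffices to match each point of a finite $\varepsilon/2$-net of the unit ball to within $\varepsilon/2$. Fix $I$ and such a point. By (7), the columns match it independently, each with probability at least $n^{-1+\theta}$ for some constant $\theta>0$. The probability of fewer than $k$ matches is $\exp(-\Omega(n^\theta))$. A union bound over the polynomially many choices finishes the proof.

*Part 3.* Let $Z$ count the injective placements of the pattern that match to within $\varepsilon$. For nonempty sets $I',J'$ of its rows and columns, let $P(I',J')$ be the probability that a given placement matches on $I'\times J'$. Estimate (7) strictly reduces every nonzero cost, so admissibility gives
$$m^{|I'|}n^{|J'|}P(I',J')\to\infty.$$
Placements that share no entry are independent. Grouping the other pairs by their overlap gives
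$$\frac{\operatorname{Var}Z}{(\mathbb EZ)^2}=O\Big(\sum_{I',J'}\frac1{m^{|I'|}n^{|J'|}P(I',J')}\Big)\to0.$$
Hence $Z\ge\mathbb EZ/2$ whp.

For a given placement, (6) shows that some outside column has $\|u_L(I,j)\|_p>1+\varepsilon$ with probability at most $n^{1-(1+\varepsilon)^p+o(1)}=o(1)$. This event is independent of whether the placement matches. By Markov's inequality, whp fewer than $\mathbb EZ/4$ matching placements have such a column. So some matching placement has none. ∎
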